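\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\def\p{\partial}
\def\ddb{i\partial\bar\partial}
\def\o{\omega}
\def\z{\zeta}
\def\zz{{\zeta\bar\zeta}}
\def\g{\gamma}
\def\e{\varepsilon}
\def\D{\mathbb D}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\title{Compactness of K\"ahler metrics with upper bounds on scalar curvature and the $\mathcal I$ functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that upper bounds on the $\cI$ functional and on the scalar curvature of a K\"ahler metric $\o_\phi$ imply $\o_\phi^{n-1}\le D\o^{n-1}$. On surfaces this is a Laplacian estimate, which Chen--Darvas--He obtained from an upper bound on Ricci curvature. In dimension $n\ge3$ no lower power of $\o_\phi$ can be bounded. It is enough to control the positive part of the scalar curvature in $L^p$ with $p>n$, and this range is optimal.
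\end{abstract}

\section{Introduction}

This note is about second order estimates for K\"ahler potentials when only the scalar curvature is controlled, and only from above.

Let $(X,\o)$ be a compact connected K\"ahler manifold of dimension $n$, and let
\[
\cH=\{\phi\in C^\infty(X):\ \o_\phi=\o+\ddb\phi>0\}.
\]
For $\phi\in\cH$ we write $\tr_\phi$ and $\Delta_\phi=\tr_\phi\ddb$ for the trace and Laplacian of $\o_\phi$, and
\[
F_\phi=\log\frac{\o_\phi^n}{\o^n},\qquad R_\phi=\tr_\phi\Ric\o_\phi,\qquad \cI(\o,\o_\phi)=\int_X\phi\,(\o^n-\o_\phi^n).
\]
Building on Yau's estimates \cite{Y} and on \cite{CH}, Chen, Darvas and He proved the following.

\begin{theorem}[Chen--Darvas--He \cite{CDH}]\label{cdh}
Suppose $\phi\in\cH$ satisfies $\sup_X\phi=0$, $\cI(\o,\o_\phi)\le C$ and $\Ric\o_\phi\le C\o_\phi$. Then $\o_\phi\le D\o$ with $D=D(X,\o,C)$. If also $\Ric\o_\phi\ge-C\o_\phi$, then $\o_\phi\ge D^{-1}\o$ and $\phi$ is bounded in $C^{3,\alpha}$.
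\end{theorem}

They asked what survives when Ricci curvature is replaced by scalar curvature. For two-sided bounds the answer came from Chen and Cheng \cite{CC}: bounds on $|R_\phi|$ and on the entropy $\int_XF_\phi\,\o_\phi^n$ make $\o_\phi$ uniformly equivalent to $\o$. Lu--Seyyedali \cite{LS} gave an $L^p$ version, and Li--Zhang--Zheng \cite{LZZ} reached all $p>n$.

The first half of Theorem \ref{cdh} is one-sided, and is not covered by these works. Under an upper bound on $R_\phi$ alone, the method of \cite{CC} still gives estimates of order zero; see for instance Li--Wang \cite[Lemma 2.4]{LW}. However, $F_\phi$ may then be arbitrarily negative, and to our knowledge no pointwise second order estimate was available. Our main result provides one. Below, $R_\phi^+=\max(R_\phi,0)$, and $\o_\phi^k\le D\o^k$ means that the product of any $k$ eigenvalues of $\o_\phi$ with respect to $\o$ is at most $D$.

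\begin{theorem}\label{main}
Let $n<p\le\infty$ and $C>0$. There is $D=D(X,\o,p,C)$ such that the following hold for every $\phi\in\cH$ with
\[
\sup_X\phi=0,\qquad \cI(\o,\o_\phi)\le C,\qquad \|R_\phi^+\|_{L^p(\o_\phi^n)}\le C.
\]
\begin{itemize}
\item[(i)] $\|\phi\|_{C^0}\le D$, $\o_\phi^n\le D\o^n$ and
\[
\o_\phi^{n-1}\le D\,\o^{n-1}.
\]
\item[(ii)] If $n\le2$, then $\o_\phi\le D\o$. Consequently these potentials are bounded in $C^{1,\alpha}$ for each $\alpha<1$.
\item[(iii)] If $n\ge2$, then $D^{-1}e^{F_\phi}\o\le\o_\phi\le De^{-(n-2)F_\phi}\o$.
\end{itemize}
\end{theorem}

The bound on $\o_\phi^{n-1}$ is new even for $p=\infty$. It says that the area element of every complex hypersurface is under control. Theorem \ref{main} also recovers the two-sided metric estimates recalled above (Corollary \ref{cor}). One would like to have (ii) in every dimension, but this is false, and Theorem \ref{main} is the optimal substitute:

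\begin{theorem}\label{sharp}
On every $(X,\o)$ of the indicated dimension there are uniformly bounded sequences $\phi_j\in\cH$, so with $\cI(\o,\o_{\phi_j})$ bounded, that have the following properties.
\begin{itemize}
\item[(i)] For $n\ge3$: $R_{\phi_j}\le C$, but for no $k\in\{1,\dots,n-2\}$ is there a uniform bound $\o_{\phi_j}^k\le D\o^k$.
\item[(ii)] For $n\ge2$: $\|R_{\phi_j}\|_{L^n(\o_{\phi_j}^n)}\le C$, but at some point all eigenvalues of $\o_{\phi_j}$ tend to infinity.
\end{itemize}
\end{theorem}

The examples in (i) also show that both exponents in Theorem \ref{main}(iii) are sharp. The bound on $\cI$ cannot be dropped, as one sees by moving the Fubini--Study metric by automorphisms.

Our estimate comes from a maximum principle on the space of holomorphic discs $\g:\D\to X$. We compare $e^{F_\phi(\g(1))}d(\g(1),\g(0))^2$ with the $\o_\phi$-area of $\g$, weighted by the Poisson kernel at the boundary point $1$. For very small discs, the quotient detects the smallest eigenvalue of $e^{-F_\phi}\o_\phi$.

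An extremal disc is varied along a holomorphic frame that is unitary on the boundary. This device, and the trace--determinant identity that goes with it, appear in OpenAI's proof of Kobayashi's ampleness conjecture \cite{OA}; see \cite{Iw,Zh}, which also discuss the earlier use of such frames by Du--Guo--Xie. In that proof the centre of the disc is fixed, and lower curvature bounds lead to lower volume bounds. Here the curvature is evaluated at one boundary point, the centre moves in a hyperplane, and the decisive inequality \eqref{key} comes from comparing the disc with its subdiscs. The argument was suggested by the subharmonicity of the log-volume along Monge--Amp\`ere leaves, which underlies convexity of the K-energy \cite{BB}.

Lastly, we note a consequence for the Calabi flow.

\begin{theorem}\label{calabi}
Let $c_t$, $0\le t<T<\infty$, be a smooth Calabi flow along which $\|R^+_{c_t}\|_{L^p(\o_{c_t}^n)}$ is bounded for some $p>n$. Then $\o_{c_t}^{n-1}\le D\o^{n-1}$ on $[0,T)$. If $n=2$, the flow extends past $T$ unless $\inf_{X\times[0,T)}F_{c_t}=-\infty$.
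\end{theorem}

\section{The second order estimate}

In this section we prove the following estimate, in which no lower bound on $F_\phi$ or $R_\phi$ is assumed.

\begin{theorem}\label{second}
Let $\phi,\psi\in\cH$ and $A\ge1$ satisfy $R_\phi\le A(1+\tr_\phi\o_\psi)$. Then, with $C=C(X,\o)$,
\[
\o_\phi\ge\frac1{CA}\exp\Big(F_\phi-\sup_XF_\phi-CA(\osc\phi+\osc\psi)\Big)\,\o .
\]
\end{theorem}

For a real form $\sigma=i\sigma_{j\bar k}dz^j\wedge d\bar z^k$ and a $(1,0)$-vector $v$ we put $\sigma(v)=\sigma_{j\bar k}v^j\bar v^k$. We write $|v|_\o^2=\o(v)$ and $|v|^2_\phi=\o_\phi(v)$, and $d$ is the distance defined by $|\cdot|_\o$. Let $\D$ be the unit disc, with coordinate $\z=re^{i\theta}$. Let $\cD$ be the space of holomorphic maps $\g:\D\to X$ of class $W^{2,4}$. Such maps are $C^{1,1/2}$ on $\overline\D$. We set
\[
P(\z)=\frac{1-|\z|^2}{|1-\z|^2},\qquad m_\sigma(\g)=\frac1\pi\int_\D P\,\sigma(\g')\,dA,\qquad a(\g)=\frac1\pi\int_\D|\g'|_\phi^2\,dA,
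\]
and $m_\phi=m_{\o_\phi}$. If $w\in W^{2,4}(\D)$ is constant on $\p\D$, Green's formula gives
\begin{equation}\label{green}
\frac1\pi\int_\D P\,w_\zz\,dA=\frac12\,\p_rw(1).
\end{equation}

We will use three known facts.
\begin{itemize}
\item[(a)] $\cD$ is a complex Banach manifold, whose tangent space at $\g$ consists of the holomorphic $W^{2,4}$ sections of $\g^*TX$ \cite[Theorem 1.1]{Fo}. Its charts are induced by biholomorphisms defined near the graph of $\g$. So each such section is the velocity at $t=0$ of a holomorphic curve $t\mapsto\g_t\in\cD$, which is smooth as a map into $W^{2,4}$.
\item[(b)] If $\g$ is holomorphic near $\overline\D$, then $\g^*TX$ has a holomorphic frame, smooth on $\overline\D$, that is $\o_\phi$-orthonormal along $\p\D$. This is the classical factorization of positive matrix loops; see \cite[Theorem 8.1.1]{PS} or \cite{Do}.
\item[(c)] There is $\hbar=\hbar(X,\o)>0$ such that a holomorphic map $\g$ from a disc $B$ of radius $r$ and centre $\z_0$, with $\frac1\pi\int_B|\g'|_\o^2\le\hbar$, satisfies $|\g'(\z_0)|^2_\o\le Cr^{-2}\int_B|\g'|^2_\o$ \cite[Lemma 4.3.1]{MS}. Letting $r\to\infty$, every nonconstant holomorphic sphere has $\frac1\pi\int|\g'|^2_\o>\hbar$.
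\end{itemize}

\begin{lemma}\label{dist}
There is $C_1=C_1(X,\o)$ such that $d(\g(1),\g(0))^2\le C_1m_\o(\g)$ for all $\g\in\cD$.
\end{lemma}

\begin{proof}
Since $X$ has finite diameter, we may assume $m_\o(\g)\le\hbar/5$. For $0\le t<1$ we have $P\ge 2/(9(1-t))$ on the disc of radius $(1-t)/2$ centred at $t$. Hence (c) applies there and gives $|\g'(t)|_\o^2\le Cm_\o(\g)/(1-t)$. Take square roots and integrate over $[0,1)$.
\end{proof}

\begin{lemma}\label{kernel}
There are $C_0=C_0(X,\o)$ and $\rho:X\times X\to[-\infty,0]$, smooth off the diagonal, with $\rho\le\log d^2$ everywhere and equality near the diagonal, and with the following property. For $x\ne y$ there is a complex hyperplane $E\subset T_yX$ such that, at $(x,y)$,
\[
\p_y\rho(b)=0,\qquad \ddb\rho\big((v,b)\big)\ge-C_0|v|_\o^2\qquad\text{for all } v\in T_xX,\ b\in E.
\]
\end{lemma}

\begin{proof}
Let $0<d(x,y)\le d_0$, with $d_0<1$ small, and let $E=\ker\p_y d^2$. In holomorphic normal coordinates centred at $y$, the smooth function $d(z,z')^2-|z-z'|^2$ vanishes to fourth order at $(0,0)$, uniformly in $y$. Let $\perp$ denote Euclidean projection onto the orthogonal complement of $x$. At $(x,0)$ we get
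\[
\ddb\log d^2\big((v,b)\big)\ge\frac{|(v-b)^\perp|^2}{|x|^2}-C(|v|^2+|b|^2).
\]
For $b\in E$ we also get $|b-b^\perp|\le C|x|^2|b|$. Thus $|b|^2\le2|b^\perp|^2\le4|(v-b)^\perp|^2+4|v|^2$. For $d_0$ small it follows that $\ddb\log d^2((v,b))\ge-C|v|^2$.

Put $s_0=\log d_0^2$ and $\rho=\chi(\log d^2)$. Here $\chi$ is smooth, $0\le\chi'\le1$, $\chi(s)=s$ for $s\le s_0-2$, and $\chi$ is constant for $s\ge s_0-1$. The term involving $\chi''$ is $\chi''|\p_x\log d^2(v)|^2\ge-C|v|^2$. Where $d>d_0$, any hyperplane will do.
\end{proof}

To produce extremal discs we use a penalty, as in the Omori--Yau maximum principle. Fix a smooth embedding $\iota$ of $X$ in a Euclidean space and put
\[
N(\g)=\Big(1+\int_\D\big(|D(\iota\circ\g)|^4+|D^2(\iota\circ\g)|^4\big)\,dA\Big)^{1/4}.
\]
Replacing $\g(\z)$ by $\g(re^{i\theta}\z)$ with $r\le1$ does not increase $N$. For the rest of this section, the constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\phi$, $\psi$, $A$ and the parameter $\delta$ introduced below. They do not depend on the disc or on the penalty parameter $\e$, and they will not enter the final estimate.

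\begin{lemma}\label{frame}
Let $\g\in\cD$ with $a(\g)\le\hbar$. Then $\g^*TX$ has a holomorphic frame $V=(V_1,\dots,V_n)$ of class $W^{2,4}$, $\o_\phi$-orthonormal along $\p\D$, with the following property. If $c\in\mathbb C^n$ is a unit vector and $\g_t$ is a holomorphic curve in $\cD$ through $\g$ with velocity $v=Vc$ or $v=\z Vc$, then at $t=0$
\[
|\p_t\log N(\g_t)|\lesssim1,\qquad \p_t\p_{\bar t}\log N(\g_t)\lesssim1.
\]
\end{lemma}

\begin{proof}
The derivatives $\p_t$ and $\p_t\p_{\bar t}$ of $\iota\circ\g_t$ at $t=0$ are $\p\iota(v)$ and $\p\bar\p\iota(v,\bar v)$. By the definition of $N$ and H\"older's inequality, it is enough to find $V$ with
\begin{equation}\label{tame}
\|\p\iota(v)\|_{W^{2,4}}+\|\p\bar\p\iota(v,\bar v)\|_{W^{2,4}}\lesssim N(\g).
\end{equation}
Suppose first that $\g$ is holomorphic near $\overline\D$. Take $V$ from (b), let $H$ be its Gram matrix for $\o_\phi$, and put $e=|\g'|_\phi^2$.

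All discs with $a\le\hbar$ have uniformly bounded derivative on $\{|\z|\le1/2\}$. Otherwise Brody's rescaling would give a nonconstant entire curve with $\frac1\pi\int|\g'|_\phi^2\le\hbar$, which extends to a sphere by removal of singularities \cite[Theorem 4.1.2]{MS}. A sphere has the same area for $\o_\phi$ and for $\o$, so this contradicts (c). Hence $\int_\D e\log\frac1{|\z|}\,dA\lesssim1$. Applying this to the compositions of $\g$ with automorphisms of $\D$, we see that the Green potential of $e$ is $O(1)$ on $\D$.

The functions $\log|Vc|_\phi^2$ and $\log\det H$ vanish on $\p\D$, and satisfy
\[
-(\log|Vc|_\phi^2)_\zz\lesssim e,\qquad (\log\det H)_\zz=-\Ric\o_\phi(\g')=O(e).
\]
Therefore $H$ and $H^{-1}$ are $O(1)$.

Write $\nabla_\z V=V\Gamma$, where $\nabla$ is the connection of $\o_\phi$, so that $\Gamma=H^{-1}H_\z$. Then $\Gamma_{\bar\z}$ is a curvature term, and $|\Gamma_{\bar\z}|\lesssim e$. On $\p\D$ the matrix $\z\Gamma=\frac12\p_rH$ is Hermitian. This is a totally real boundary condition for $\bar\p$. Its kernel is trivial, since a holomorphic matrix function that is Hermitian on $\p\D$ and zero at the origin vanishes identically. The elliptic estimate for such boundary problems \cite[Appendix C]{MS} thus reads $\|\Gamma\|_{W^{1,q}}\lesssim\|e\|_{L^q}$, for each $1<q<\infty$.

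Since $\iota\circ\g$ is bounded, the Gagliardo--Nirenberg inequality gives $\|e\|_{L^4}\lesssim N(\g)$. Taking $q=4$ and $q=8/5$, and using $W^{1,8/5}\subset L^8$, we obtain
\[
\|\Gamma\|_{W^{1,4}}\lesssim N(\g),\qquad \|\Gamma\|_{L^8}^2\lesssim\|e\|_{L^{8/5}}^2\le\|e\|_{L^1}\|e\|_{L^4}\lesssim N(\g).
\]
So $|v|\lesssim1$ and $\|\nabla v\|_{L^8}^2+\|\nabla^2v\|_{L^4}\lesssim N(\g)$. The second derivatives of the two functions in \eqref{tame} are $O(|\nabla^2v|+|\nabla v|^2+e+|D^2(\iota\circ\g)|)$, and \eqref{tame} follows.

For general $\g$, apply the above to $\g(r\z)$ with $r<1$, which increases neither $a$ nor $N$. By \eqref{tame} and the injectivity of $\p\iota$, the frames subconverge in $C^1(\overline\D)$ as $r\to1$. The limit is a frame because $H^{-1}=O(1)$, and it satisfies \eqref{tame} by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Enlarge $C_0$ so that $-C_0\o\le\Ric\o\le C_0\o$. Set
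\[
B=A+2C_0+1,\qquad f=F_\phi+A\psi-B\phi-\mathrm{const},\qquad \beta=\ddb f-C_0\o,
\]
with the constant chosen so that $\sup_Xf=0$. Since $\ddb F_\phi=\Ric\o-\Ric\o_\phi$, we have $\beta\ge\o+A\o_\psi-B\o_\phi-\Ric\o_\phi$. Together with the hypothesis on $R_\phi$, this gives
\begin{equation}\label{beta}
\beta\ge\o-B\o_\phi-\Ric\o_\phi,\qquad \tr_\phi\beta\ge-(n+1)B.
\end{equation}
Let $u(x,y)=f(x)+\rho(x,y)\le0$. For $\delta>0$ consider the functional
\[
Z(\g)=u(\g(1),\g(0))-\log\big(m_\phi(\g)+\delta\big),\qquad\g\in\cD .
\]
We claim that
\begin{equation}\label{claim}
\sup_\cD e^Z\le L:=\max\big\{2/\hbar,\ C_1((n+2)B+1)\big\}.
\end{equation}
This implies the theorem. Indeed, let $\delta\to0$, and then test with the discs $\z\mapsto x+s(\z-1)v$ in a chart. As $s\to0$ we find $e^{f(x)}|v|_\o^2\le L|v|_\phi^2$. It remains to note that $L\le CA$ and $f\ge F_\phi-\sup_XF_\phi-A\osc\psi-B\osc\phi$.

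To prove \eqref{claim} we may assume $\sup e^Z>2/\hbar$. The functional $Z$ is bounded above and upper semicontinuous in the $C^1$ topology, in which the sublevel sets of $N$ are compact. So for $\e>0$ there is a maximizer $\g=\g_\e$ of $Z-\e\log N$. As $\log N\ge0$, we have $Z(\g_\e)\to\sup Z$ when $\e\to0$. Take $\e$ so small that $e^{Z(\g)}>2/\hbar$, and write
\[
x=\g(1),\qquad y=\g(0),\qquad\mu=m_\phi(\g),\qquad M=\mu+\delta .
\]
Then $M\le\hbar/2$ and $d(x,y)^2\ge2\delta/\hbar$. In particular the $(1,0)$-differential $\p u$ of $u(\cdot,y)$ at $x$ satisfies $|\p u|_\phi\lesssim1$.

\medskip
\emph{Step 1: the disc has small area.} For $s>0$ let $k_s(\z)=\z/(1+s(1-\z))$. This map fixes $0$ and $1$, and $P\circ k_s=(P+s)/(1+s)$. Hence it maps $\D$ onto the subdisc $\{P+s(P-1)>0\}$, and
\[
m_\phi(\g\circ k_s)=\frac1\pi\int_\D\big(P+s(P-1)\big)^+|\g'|_\phi^2\,dA=\mu+s(\mu-a(\g))+o(s).
\]
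Also $N(\g\circ k_s)\le(1+O(s))N(\g)$. Maximality gives $a(\g)-\mu\le O(\e)M$. For small $\e$ we conclude that $a(\g)\le2M\le\hbar$.

\medskip
\emph{Step 2: comparison with subdiscs.} We show that
\begin{equation}\label{key}
\nu:=1+m_\beta(\g)\le M|\p u|_\phi^2 .
\end{equation}
Put $U(\z)=u(\g(\z),y)$, and let $\mu(r,\theta)$ be the value of $m_\phi$ on the disc $\z\mapsto\g(re^{i\theta}\z)$. That disc has centre $y$ and no larger penalty than $\g$, so it has no larger value of $Z$. Using $e^s\ge1+s$, we get
\begin{equation}\label{sub}
\mu(r,\theta)-\mu\ge M\big(U(re^{i\theta})-U(1)\big),\qquad 0<r\le1 .
\end{equation}
Let $b=e^{-t}$ with $t>0$ small. For $b<r\le1$ write $r=e^{-s}$ and
\[
\langle h\rangle_r=\frac1{2\pi}\int_0^{2\pi}P(be^{-i\theta}/r)\,h(\theta)\,d\theta .
\]
We will apply $\langle\cdot\rangle_r$ to both sides of \eqref{sub}, integrate over $0<s<t$, and expand to second order in $t$.

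For the left side, let $w$ solve $w_\zz=|\g'|_\phi^2$ with $w|_{\p\D}=0$. The convolution identity for Poisson kernels gives
\[
\langle\mu(r,\cdot)\rangle_r=\frac1\pi\int_{|\z|<r}P(b\z/r^2)\,|\g'|_\phi^2\,dA .
\]
Moreover, $r^{-1}P(b\z/r^2)$ is the $r$-derivative of $\log\big|\frac{r^2-b\z}{r(\z-b)}\big|$, and this function vanishes at $r=\max(b,|\z|)$. Therefore
\[
\int_b^1\langle\mu(r,\cdot)\rangle_r\,\frac{dr}r=\frac1\pi\int_\D\log\Big|\frac{1-b\z}{\z-b}\Big|\,|\g'|^2_\phi\,dA=-\frac12w(b).
\]
By Schauder theory $w\in C^2(\overline\D)$. We have $\p_rw(1)=2\mu$ by \eqref{green}. Since $w$ vanishes on $\p\D$, we also have $(r\p_r)^2w(1)=4|\xi|_\phi^2$, where $\xi=\g'(1)$. Hence
\begin{equation}\label{left}
\int_0^t\langle\mu(r,\cdot)-\mu\rangle_r\,ds=-|\xi|_\phi^2\,t^2+o(t^2).
\end{equation}

For the right side, let $q_0$ solve $(q_0)_\zz=\beta(\g')$ with $q_0|_{\p\D}=0$, and let $q=q_0+\log|\z|^2$. By Lemma \ref{kernel}, $\ddb\rho(\cdot,y)\ge-C_0\o$, so $U-q_0$ is subharmonic. Near $0$ it is at most $\log|\z|^2+\mathrm{const}$, so $U-q$ is subharmonic as well. The function $q$ is $C^1$ near $\p\D$, vanishes on $\p\D$, and has $\p_rq(1)=2\nu$ by \eqref{green}. Thus, uniformly in $0<s<t$,
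\[
\langle q(re^{i\theta})\rangle_r=-2\nu s+o(t),\qquad q(b)=-2\nu t+o(t).
\]
Also $U(b)-U(1)=-2t\operatorname{Re}\p u(\xi)+o(t)$. The Poisson inequality for $U-q$ on $\{|\z|<r\}$ now gives
\[
\langle U(re^{i\theta})-U(1)\rangle_r\ge2\nu(t-s)-2t\operatorname{Re}\p u(\xi)+o(t).
\]
The integral of the right side over $0<s<t$ is $(\nu-2\operatorname{Re}\p u(\xi))t^2+o(t^2)$. Comparing with \eqref{sub} and \eqref{left}, we find
\[
M\nu\le2M\operatorname{Re}\p u(\xi)-|\xi|_\phi^2\le M^2|\p u|_\phi^2 ,
\]
which is \eqref{key}.

\medskip
\emph{Step 3: the second variation.} By Step 1 we can take a frame $V$ as in Lemma \ref{frame}. Let $E\subset T_yX$ be the hyperplane of Lemma \ref{kernel}. After a constant unitary change of frame, $V_2(0),\dots,V_n(0)\in E$. Put
\[
v_1=\z V_1,\qquad v_j=V_j\quad(j\ge2).
\]
Then $v_j(0)\in E$ for every $j$, and the vectors $v_j(1)$ are $\o_\phi$-orthonormal. Let $\g^j_t$ be a holomorphic curve in $\cD$ with velocity $v_j$, and set
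\[
\mu^j(t)=m_\phi(\g^j_t),\qquad u^j(t)=u(\g^j_t(1),\g^j_t(0)).
\]
Derivatives in $t$ are taken at $t=0$.

As $\o_\phi$ is closed, $\p_t\p_{\bar t}|\p_\z\g_t^j|_\phi^2=(|v_j|^2_\phi)_\zz$. If $H$ is the Gram matrix of $V$, then $\sum_j|v_j|^2_\phi=\tr H+(|\z|^2-1)|V_1|_\phi^2$. Since $H(1)$ is the identity, $\p_r\tr H(1)=\p_r\log\det H(1)$. Using \eqref{green} twice, and then \eqref{beta} and \eqref{key}, we obtain
\begin{equation}\label{levi}
\sum_j\mu^j_{t\bar t}=1+\frac12\p_r\log\det H(1)=1-m_{\Ric\o_\phi}(\g)\le M|\p u|_\phi^2+B\mu-m_\o(\g).
\end{equation}
By Lemma \ref{kernel} and \eqref{beta},
\[
u^j_t=\p u(v_j(1)),\qquad\sum_ju^j_{t\bar t}\ge\tr_\phi\beta\ge-(n+1)B .
\]
The first order condition at the maximum, together with Lemma \ref{frame}, gives $\mu^j_t/M=\p u(v_j(1))+O(\e)$. Hence $\sum_j|\mu_t^j|^2/M^2=|\p u|^2_\phi+O(\e)$. The second order condition and \eqref{levi} then give
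\[
O(\e)\ge\sum_j\Big(u^j_{t\bar t}-\frac{\mu^j_{t\bar t}}M+\frac{|\mu^j_t|^2}{M^2}\Big)\ge-(n+2)B+\frac{m_\o(\g)}M+O(\e),
\]
because the two terms $|\p u|_\phi^2$ cancel. For small $\e$, Lemma \ref{dist} yields
\[
e^{Z(\g)}\le\frac{d(x,y)^2}M\le\frac{C_1m_\o(\g)}M\le C_1((n+2)B+1).
\]
Letting $\e\to0$ proves \eqref{claim}.
\end{proof}

\section{The compactness theorem}

To deduce Theorem \ref{main} we must bound the quantities appearing in Theorem \ref{second}. This part combines the auxiliary equation of Chen--Cheng \cite{CC} with convexity of the K-energy, and follows known lines. We normalize $\int_X\o^n=1$, write $\|\cdot\|_q$ for the norm of $L^q(\o_\phi^n)$, and recall what is needed.
\begin{itemize}
\item[(d)] There are $\alpha_0,C>0$ such that $\int_Xe^{-\alpha_0v}\o^n\le C$ for all $v\in\cH$ with $\sup_Xv=0$ \cite{Ti}.
\item[(e)] If $v\in\cH$ and $\sup_Xv=0$, then $\|v\|_{C^0}$ is controlled by the $L^s(\o^n)$ norm of $\o_v^n/\o^n$, for any $s>1$ \cite{Ko}.
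\item[(f)] For smooth $h>0$ there is $\psi=\psi[h]\in\cH$ with $\sup_X\psi=0$ and $\o_\psi^n=(h/\|h\|_n)^n\o_\phi^n$ \cite{Y}. By the arithmetic--geometric mean inequality, $h\le\|h\|_n\tr_\phi\o_\psi$.
\item[(g)] Let $\underline R$ be the average scalar curvature and $\Ent(\phi)=\int_XF_\phi\,\o_\phi^n$. The K-energy is
\[
\cK(\phi)=\Ent(\phi)+\frac{\underline R}{n+1}\sum_{j=0}^n\int_X\phi\,\o^j\wedge\o_\phi^{n-j}-\sum_{j=0}^{n-1}\int_X\phi\,\Ric\o\wedge\o^j\wedge\o_\phi^{n-1-j}.
\]
If $\dot\phi$ is the initial velocity of the weak geodesic from $\phi$ to $0$, then $\cK(\phi)\le\int_X(R_\phi-\underline R)\,\dot\phi\,\o_\phi^n$ \cite[Theorem 1.1 and Lemma 3.5]{BB}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $p\le2n$. We write $F=F_\phi$, and $C$ denotes constants depending only on the data of the theorem. Choose a smooth $h$ with $1+R_\phi^+\le h\le2+R_\phi^+$, and let $\eta=\min\{1,\alpha_0/(6n)\}$. Since $\|(h-\Lambda)^+\|_n^n\le\Lambda^{n-p}\|h\|_p^p$, there are $\Lambda\le C$ and a smooth positive $h_1\ge(h-\Lambda)^+$ with $\|h_1\|_n\le\eta$. For $\psi_1=\psi[h_1]$ we then have
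\begin{equation}\label{small}
R_\phi\le\Lambda+\eta\tr_\phi\o_{\psi_1}.
\end{equation}

We first bound the entropy. By (d), the bound on $\cI$ and integration by parts,
\[
\int_X|\phi|\,\o^j\wedge\o_\phi^{n-j}\le\int_X|\phi|\,\o_\phi^n\le C,\qquad 0\le j\le n.
\]
Hence $\Ent(\phi)\le\cK(\phi)+C$. The geodesic in (g) is convex in time, and it lies above $\phi$ because $\phi\le0$. So $0\le\dot\phi\le|\phi|$, and \eqref{small} gives
\[
\Ent(\phi)\le C+n\eta\int_X|\phi|\,\o_{\psi_1}\wedge\o_\phi^{n-1}.
\]
Integration by parts, Jensen's inequality and (d) show that
\[
\int_X|\phi|\,(\o_{\psi_1}-\o)\wedge\o_\phi^{n-1}=\int_X|\psi_1|\,(\o_\phi-\o)\wedge\o_\phi^{n-1}\le\int_X|\psi_1|\,\o_\phi^n\le\frac{\Ent(\phi)+C}{\alpha_0}.
\]
By the choice of $\eta$ we get $\Ent(\phi)\le C$, and so $\|F\|_1\le C$. Thus $h_2=(1+F^2+\phi^2)^{1/(2n)}$ satisfies $1\le\|h_2\|_n\le C$. Let $\psi_2=\psi[h_2]$.

Next, suppose that $R_\phi\le\Lambda+A\tr_\phi\o_\psi$ for some $0\le A\le C$ and some $\psi\in\cH$ with $\sup_X\psi=0$. We claim that
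\begin{equation}\label{Fbound}
F\le C-A\psi-\eta\psi_2 .
\end{equation}
Indeed, for $B=A+\eta+C_0$ the function $Q=F+A\psi+\eta\psi_2-B\phi$ satisfies
\[
\Delta_\phi Q\ge-\Lambda-nB+\eta h_2/\|h_2\|_n .
\]
At a maximum point of $Q$ this bounds $h_2$, hence $F$ and $|\phi|$. So $Q\le C$, and \eqref{Fbound} follows.

Apply \eqref{Fbound} with $(A,\psi)=(\eta,\psi_1)$. Since $6\eta\le\alpha_0$, the Cauchy--Schwarz inequality and (d) give $\int_Xe^{3F}\o^n\le C$. By (e), $\phi$ is bounded, and then so is $\psi_2$.

Now let $\psi=\psi[h]$ and $s=(p+n)/(2n)\in(1,3/2]$. Considering separately the sets $\{e^F\le h^n\}$ and $\{e^F>h^n\}$, we see that
\[
(h^ne^F)^s\le h^pe^F+e^{3F}.
\]
So $\psi$ is bounded, again by (e). Since $R_\phi\le A\tr_\phi\o_\psi$ with $A=\|h\|_n$, a second application of \eqref{Fbound} gives $F\le C$.

Theorem \ref{second} now applies and yields $\o_\phi\ge C^{-1}e^F\o$. If $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $\o_\phi$, this says that $\lambda_2\cdots\lambda_n\le C$, which completes (i). Part (ii) follows from (i) and the $W^{2,q}$ estimates for the Laplacian of $\o$. For (iii), note that $\lambda_n\le C\lambda_1^{2-n}\le Ce^{-(n-2)F}$.
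\end{proof}

The following corollary contains the metric bounds of Theorem \ref{cdh}. Its first part gives a different proof of the second order estimates of \cite{CC,LZZ}.

\begin{corollary}\label{cor}
Let $\phi\in\cH$ satisfy $\sup_X\phi=0$ and $\cI(\o,\o_\phi)\le C$, and let $p>n$.
\begin{itemize}
\item[(i)] If $\|R_\phi\|_p\le C$, then $D^{-1}\o\le\o_\phi\le D\o$.
\item[(ii)] If $\Ric\o_\phi\le g\,\o_\phi$ for a continuous $g\ge0$ with $\|g\|_p\le C$, then $\o_\phi\le D\o$.
\end{itemize}
\end{corollary}

\begin{proof}
Run the previous proof with $h$ approximating $1+|R_\phi|$, respectively $1+ng$, from above. We obtain a bounded $\psi$ with $h\le A\tr_\phi\o_\psi$. Let $B$ be a large constant.

In case (i), $\Delta_\phi(F-A\psi+B\phi)\le nB-\tr_\phi\o$. At a minimum point $\tr_\phi\o\le nB$, so $F\ge-n\log B$ there. Hence $F\ge-C$ on $X$, and Theorem \ref{main} concludes.

In case (ii), the Aubin--Yau inequality gives $\Delta_\phi\log\tr_\o\o_\phi\ge-g-C\tr_\phi\o$. So $\tr_\phi\o\le nB$ at a maximum point of $\log\tr_\o\o_\phi+A\psi-B\phi$. We conclude using $\tr_\o\o_\phi\le e^F(\tr_\phi\o)^{n-1}$.
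\end{proof}

We turn to the examples, which use Calabi's ansatz for radial metrics.

\begin{proof}[Proof of Theorem \ref{sharp}]
Changing $\o$ by a fixed potential and rescaling it only affects constants. So we may assume that $\o=\ddb s$, with $s=|z|^2$, on a coordinate ball containing $\{s\le2\}$.

Let $w$ be a smooth function on $[0,\infty)$ that vanishes near $0$ and is $O(\tau)$ at infinity. Suppose that $\Phi(\tau)=\tau+\tau^{1-n}w(\tau)$ is positive for $\tau>0$. Define
\[
s(\tau)=\tau\exp\int_\tau^\infty\Big(\frac1x-\frac1{\Phi(x)}\Big)dx .
\]
This is a diffeomorphism of $[0,\infty)$, linear near $0$, with $d\tau/d\log s=\Phi$. Let $\Pi(s)$ be a primitive of $\tau/s$. Then $\ddb\Pi(|z|^2)$ is a smooth K\"ahler metric. Its eigenvalues are $\tau/s$, with multiplicity $n-1$, and $\Phi/s$. Its volume form pushes forward to a multiple of $\tau^{n-1}d\tau$, and its Laplacian on radial functions is $\tau^{1-n}\p_\tau\tau^{n-1}\Phi\p_\tau$. Applying this operator to $F=\log(\tau^{n-1}\Phi/s^n)$ gives
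\[
R=-\tau^{1-n}w''(\tau).
\]

(i) Fix a small $c>0$ and a smooth convex $\kappa\ge0$ that vanishes near $0$ and equals $x-1$ for $x\ge2$. Take $w_\e(\tau)=c\,\e\,\kappa(\tau/\e)$. Then $R\le0$ and $0<\Pi_\e'\le1$. As $\e\to0$,
\[
s(\tau)\to(\tau^{n-1}+c)^{1/(n-1)}\quad\text{in }C^\infty_{\rm loc}(0,\infty).
\]
Normalize $\Pi_\e(1)=1$. On $[1,2]$ the functions $\Pi_\e(s)-s$ converge smoothly to a function whose $C^2$ norm is $O(c)$. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ near $2$. If $c$ is small, the functions $\phi_\e=\chi(s)(\Pi_\e(s)-s)$ belong to $\cH$ for small $\e$. They are uniformly bounded, and $R_{\phi_\e}\le C$.

At a fixed small $\tau>0$, the eigenvalues of $\o_{\phi_\e}$ converge to
\[
\lambda,\ \dots,\ \lambda,\ \lambda^{2-n},\qquad\text{where }\lambda=\frac{\tau}{(\tau^{n-1}+c)^{1/(n-1)}}.
\]
The product of the $k$ largest of these is $\lambda^{k+1-n}$. For $1\le k\le n-2$ it tends to infinity as $\tau\to0$, which proves (i). Since $e^F\to\lambda$, the two exponents in Theorem \ref{main}(iii) are attained.

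(ii) Let $0\le\kappa\le1/2$ be a nonzero smooth function supported in $(-2,-1)$. Take
\[
w_j(\tau)=-j^{-1/n}\tau^n\kappa(j^{-1}\log\tau).
\]
Then $\tau/2\le\Phi\le\tau$, and $s=\tau$ for $\tau\ge e^{-j}$. So we may normalize $\phi_j=\Pi-s$ to vanish there. It is uniformly bounded, because $0\le d\Pi/d\tau=\tau/\Phi\le2$. In the ball the scalar curvature is supported in $\{-2j\le\log\tau\le-j\}$, where $|R|\le Cj^{-1/n}/\tau$. Hence $\int|R|^n\tau^{n-1}d\tau\le C$. At the origin every eigenvalue equals
\[
\exp\int_0^\infty\Big(\frac1{\Phi}-\frac1x\Big)dx\ \ge\ \exp\Big(j^{1-1/n}\int\kappa\Big),
\]
which tends to infinity.
\end{proof}

\begin{rmk}
For $n\ge3$ we do not know whether the potentials in Theorem \ref{main} are bounded in $C^{1,\alpha}$ for some $\alpha>0$. In the first example $\Pi'_\e$ converges to $\big((1-cs^{1-n})^+\big)^{1/(n-1)}$, so one cannot expect more than $\alpha=1/(n-1)$.
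\end{rmk}

\section{Applications to the Calabi flow}

\begin{proof}[Proof of Theorem \ref{calabi}]
The flow is $\p_tc_t=R_{c_t}-\underline R$. Its speed in the Mabuchi metric is the square root of the Calabi energy, which does not increase. Hence the Mabuchi distance $d_2(0,c_t)$ is bounded on $[0,T)$. Since $\cI(\o,\o_v)\le Cd_2(0,v)$ by \cite[(1.1)]{CDH}, Theorem \ref{main} applies to $c_t-\sup_Xc_t$ and gives the first assertion.

If $n=2$ and $F_{c_t}$ is bounded below, Theorem \ref{main}(iii) shows that the metrics $\o_{c_t}$ are uniformly equivalent to $\o$. On a K\"ahler surface this is enough to continue the flow past $T$, by a theorem of He \cite[Theorem 3.1]{He}.
\end{proof}

\end{document}
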